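\documentclass[onecolumn,amsmath,amssymb,pre]{revtex4}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Bright and dark rogue waves beyond the triangular number rule\\ in a resonant erbium-doped fibre system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $n$-order rogue wave of the coupled nonlinear Schr\"odinger and Maxwell-Bloch (NLS-MB) equations is expected to split into $N=n(n+1)/2$ Peregrine peaks. This rule is shown to fail at every order $n\ge2$. Exact $n$-order solutions are constructed with $N+2M$ well separated peaks, for every $0\le M\le\lfloor n^2/4\rfloor+\lfloor(n+1)/3\rfloor$, so the triangular number can be at least doubled. Each bright peak of the field envelope carries the dark first-order profiles of the polarization and the population inversion, and the error is estimated uniformly on the whole plane. The correct general law is a signed one: the number of direct peaks minus the number of reversed peaks is always $N$. Extra peaks occur only near the transition from rogue waves to W-shaped solitons. At second order the possible numbers of peaks are exactly three, five and seven.
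\end{abstract}
\maketitle

\section{Introduction}

Two mechanisms support solitary pulses in an optical fibre. The balance of dispersion and Kerr nonlinearity is described by the nonlinear Schr\"odinger (NLS) equation \cite{HT}. The coherent exchange of energy with two-level atoms, which gives self-induced transparency, is described by the Maxwell-Bloch (MB) equations \cite{MH}. Both act in a fibre doped with erbium, where their coexistence has been observed \cite{Nak}. The resulting integrable NLS-MB equations are \cite{MM}
\begin{equation}\label{NLSMB}
E_t=i\big[\tfrac12E_{xx}+|E|^2E\big]+2p,\qquad
p_x=2i\omega_0p+2E\eta,\qquad
\eta_x=-(Ep^*+E^*p),
\end{equation}
where $E$ is the field envelope, $p$ the polarization, $\eta$ the population inversion and $\omega_0$ a real constant.

The NLS equation has a hierarchy of rogue waves which starts from the Peregrine solution \cite{Per,GLL,OY}. He, Xu and Porsezian found the corresponding solutions of the NLS-MB equations, in which $E$ is bright while $p$ and $\eta$ are dark \cite{HXP1}. They then obtained all orders in determinant form by the Darboux transformation (DT), and observed that the second and third order waves split into three and six first-order waves \cite{HXP}. The first-order wave was analysed further in \cite{Chen}, and the determinant formulae were extended to several resonances in \cite{WW}. On special backgrounds a rogue wave turns into a W-shaped soliton. This transition is known for the Hirota equation \cite{Liu} and for the NLS-MB equations \cite{Ren}.

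The numbers three and six are instances of the triangular number rule, according to which a fully split $n$-order rogue wave has
\[
N=n(n+1)/2
\]
peaks. The rule has been stated for the NLS equation \cite{trip,AA} and for the Hirota equation \cite{LWWH}. Yang and Yang explained it by showing that, for large internal parameters, the peaks lie at the roots of Yablonskii-Vorob'ev or Adler-Moser polynomials, which have degree $N$ \cite{YY1,YY2,YY3}. This theory now includes multiple roots \cite{YY4} and multi-component systems, where other polynomials appear \cite{DLL}. It keeps the equation and the background fixed, and each simple root gives one peak. To the best of our knowledge, no $n$-order rogue wave of the NLS-MB or Hirota equations with more than $N$ separated Peregrine peaks has been reported.

The purpose of this paper is to construct such waves and to find the law that replaces the triangular rule. The peaks turn out to have two orientations, which we call direct and reversed. We prove the following for the solutions of \cite{HXP}.
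\begin{enumerate}
\item Whenever an $n$-order rogue wave splits into Peregrine peaks, the direct peaks outnumber the reversed ones by exactly $N$. Reversed peaks require the background to approach the W-shaped soliton transition (Theorem 2).
\item Near that transition one root can give three peaks. For every $\omega_0$ and every $n\ge2$, this produces waves with $n(n+1)$ or more peaks (Theorem 3 and Corollary 1).
\item A second-order wave can split into three, five or seven peaks, and into no other number.
\end{enumerate}

Section 2 recalls the DT and writes the three fields as smooth functions on a compact set which contains the rogue waves of all orders up to $n$. Section 3 derives the counting law and constructs the waves with extra peaks. Section 4 concludes, and the longer proofs are collected in three appendices.

\section{Darboux Transformation}

Equations (\ref{NLSMB}) are the compatibility condition of $\Psi_x=U\Psi$ and $\Psi_t=V\Psi$, with \cite{MM}
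\[
U=\lambda\sigma_3+U_0,\qquad
V=i\lambda U+\frac i2\sigma_3(U_{0x}-U_0^2)+\frac1{\lambda-i\omega_0}
\begin{pmatrix}\eta&-p\\-p^*&-\eta\end{pmatrix},\qquad
U_0=\begin{pmatrix}0&E\\-E^*&0\end{pmatrix}.
\]
Here $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. We use the seed of \cite{HXP},
\[
E=de^{i\rho},\quad p=\frac{iE}{\delta},\quad \eta=1,\qquad
\rho=bx+\Big(d^2-\frac{b^2}2+\frac2\delta\Big)t,\quad \delta=\omega_0-\frac b2\ne0,\quad d>0,
\]
and describe it by the two numbers
\begin{equation}\label{thg}
\theta=\arctan\frac d\delta,\qquad g=\frac1{\delta(d^2+\delta^2)} .
\end{equation}
With $\lambda=d\nu+ib/2$ and $\Psi=e^{i\rho\sigma_3/2}\Phi$, the spectral problem of the seed becomes
\begin{equation}\label{lax}
\Phi_x=dL\Phi,\quad \Phi_t=c(\nu)L\Phi,\qquad
L=\begin{pmatrix}\nu&1\\-1&-\nu\end{pmatrix},\quad
c(\nu)=-bd+id^2\Big(\nu-\frac{g\csc^2\theta}{\nu-i\cot\theta}\Big).
\end{equation}

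\medskip
2.1 The $n$-fold Darboux transformation at the critical eigenvalue
\medskip

Rogue waves belong to the eigenvalue $\nu=1$. Near it we put $\nu=\cosh\gamma$ and $\kappa=\sinh\gamma$, and expand $c=\sum_jc_j\kappa^{2j}$. Then
\begin{equation}\label{cj}
\im c_0=d^2(1-g),\qquad c_1=\frac{id^2}2\big(1-ge^{-2i\theta}\big),\qquad |c_j|\le C_jd^2(1+|g|)\quad(j\ge1).
\end{equation}
The constants $C_j$ depend only on $j$, because $|c'(\nu)|\le d^2(1+4|g|)$ for $|\nu-1|\le\frac12$. A solution of eq.~(\ref{lax}) which is holomorphic at $\nu=1$ is
\begin{equation}\label{Phi}
\Phi=\frac1\kappa\begin{pmatrix}\sinh(\gamma/2+\xi)\\ \sinh(\gamma/2-\xi)\end{pmatrix},\qquad
\xi=\sum_{j\ge0}s_j\kappa^{2j+1},\qquad s_0=dx+c_0t+\alpha_0,\quad s_j=c_jt+\alpha_j\ \ (j\ge1).
\end{equation}
Up to a scalar factor this is the eigenfunction of \cite{HXP}. The complex constants $\alpha_j$ replace the constants $K_0,J_j$ used there.

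The one-fold DT \cite{HCL} generated by an eigenfunction $\varphi$ at $\nu=1$ is $\nu-H$, where $H=2\varphi\varphi^\dagger/\varphi^\dagger\varphi-I$. We iterate it as in \cite{GLL}. Let $T_0=I$ and $T_{k+1}=(\nu-H_{k+1})T_k$, where $H_{k+1}$ is generated by the value at $\nu=1$ of $\Phi^{[k]}=(\nu-1)^{-k}T_k\Phi$. This value is never zero, since $(\adj T_k)\Phi^{[k]}=(\nu+1)^k\Phi$ and $\Phi|_{\nu=1}=(\frac12+s_0,\frac12-s_0)^T$. Hence
\begin{equation}\label{Tn}
T_n=(\nu-H_n)\cdots(\nu-H_1)=\nu^nI+A\nu^{n-1}+\cdots,\qquad T_n\Phi=O\big((\nu-1)^n\big).
\end{equation}
The determinants of \cite{HXP} solve the last condition and its conjugate by Cramer's rule. The new solution is $E=(-1)^nde^{i\rho}u$, $p=(-1)^ne^{i\rho}q$ and $\eta$, where
\begin{equation}\label{fields}
u=(-1)^n(1-2A_{12}),\qquad
\begin{pmatrix}\eta&-(-1)^nq\\-(-1)^nq^*&-\eta\end{pmatrix}=\frac{T_nLT_n^{-1}}{\nu}\bigg|_{\nu=i\cot\theta}.
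\end{equation}
In particular $|p|^2+\eta^2=\sec^2\theta$. We write $F_n(s)=(u,q,\eta)$, which is a function of $s=(s_0,\dots,s_{n-1})$. The background is $F_0=(1,i\tan\theta,1)$. For $g\ne1$ we call the solution an $n$-order rogue wave.

\medskip
2.2 The Darboux transformation as a function on a Grassmannian
\medskip

To control limits in which the parameters are large, we attach a subspace to each Darboux matrix. This is a finite-dimensional version of a standard loop group construction \cite{SW,TU}. The map
\[
\Phi\mapsto e^{\gamma/2}\Phi_1+e^{-\gamma/2}\Phi_2=(\Phi_1+\Phi_2)\cosh\frac\gamma2+(\Phi_1-\Phi_2)\sinh\frac\gamma2
\]
identifies vector power series in $\nu-1$, taken modulo $(\nu-1)^n$, with the space $\mathcal R=\mathbb C[\kappa]/(\kappa^{2n})$. It turns $L$ into multiplication by $\kappa$ and the eigenfunction (\ref{Phi}) into $e^\xi$.

Let $\mathcal X$ be the set of $n$-dimensional subspaces of $\mathcal R$ that are invariant under multiplication by $\kappa^2$, or equivalently by $\nu$. It is a compact subset of the Grassmannian, and it contains the spaces
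\[
W_k(s)=\kappa^{n-k}e^\xi\,\mathbb C[\kappa^2]+\kappa^{n+k}\mathcal R,\qquad 0\le k\le n .
\]
The space $W_k(s)$ depends only on $s_0,\dots,s_{k-1}$.

\medskip
\noindent{\bf Theorem 1.} {\it
(a) Every element of $\mathcal X$ is one of the spaces $W_k(s)$.

(b) There is a smooth function $\mathcal F$ on a neighbourhood of $\mathcal X$ in the Grassmannian such that $\mathcal F(W_k(s))=F_k(s)$ for all $k\le n$ and all $s$. Its first component $\mathsf u$ does not depend on the seed.

(c) If $W,W'\in\mathcal X$ and $\mathsf u(e^{y\kappa}W)=\mathsf u(e^{y\kappa}W')$ for all real $y$, then $W=W'$.}
\medskip

Parts (a) and (b) are proved in Appendix I, and part (c) in Appendix II.

From now on $n\ge2$. Write $e^\xi=\sum\phi_i\kappa^i$, with $\phi_i=0$ for $i<0$. The Pl\"ucker coordinates of $W_n(s)$ are the minors $\det(\phi_{i-2j})_{i\in\mathcal I,\,0\le j<n}$, where $\mathcal I$ is an $n$-element subset of $\{0,\dots,2n-1\}$. We multiply all of them by $\prod_{j=1}^n(2j-1)!!$. If $s_j$ has weight $2j+1$, each minor is homogeneous of weight $\sum_{i\in\mathcal I}i-n(n-1)$.

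The largest weight is $N$. It belongs to $\mathcal I=\{n,\dots,2n-1\}$, and this minor is the Adler-Moser polynomial $\Theta(s)$ \cite{AM}. The only minor of weight $N-1$ has the row $n$ replaced by $n-1$. It equals $\Theta'=\partial\Theta/\partial s_0$, because $\partial\phi_i/\partial s_0=\phi_{i-1}$. Listing these two coordinates first, we have
\begin{equation}\label{pl}
W_n(s)=[\Theta:\Theta':\text{weights}\le N-2],\qquad W_1(\zeta)=[\zeta:1:0],\qquad W_0=[1:0:0].
\end{equation}
By the formula of Kajiwara and Ohta \cite{KO}, $\Theta(z,-\frac43,0,\dots,0)$ is the monic Yablonskii-Vorob'ev polynomial $Q_n(z)$. If $z_1,\dots,z_N$ are its roots, homogeneity gives
\begin{equation}\label{YV}
\Theta\big(z,-\tfrac43w^3,0,\dots,0\big)=\prod_{m=1}^N(z-z_mw).
\end{equation}
The roots are simple \cite{FOU}, and by eq.~(\ref{YV}) their set is invariant under rotation through $2\pi/3$. Roffelsen proved that exactly $\lfloor(n+1)/2\rfloor$ of them are real and exactly $\lfloor(n+1)/3\rfloor$ are negative \cite{Rof}.

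As a polynomial in $x$ and $t$,
\begin{equation}\label{top}
\Theta=(dx+c_0t)^N+\text{terms of lower degree}.
\end{equation}
For $g\ne1$ it follows that $W_n(s)\to W_0$, and hence $F_n\to F_0$, as $x^2+t^2\to\infty$.

\section{Splitting of $n$-order bright and dark rogue waves}

3.1 The first-order rogue wave and its two orientations
\medskip

Let $\zeta=s_0$, $e^{i\theta/2}\zeta=\zeta_1+i\zeta_2$, $C=\cos(\theta/2)$ and $S=\sin(\theta/2)$. At $\nu=i\cot\theta$ the matrix $L/\nu$ has the eigenvector $(C,iS)^T$ with eigenvalue $\sec\theta$, and $T_1$ is proportional to the unitary matrix $\cos\theta+iH_1\sin\theta$. This unitary matrix maps the eigenvector to $(\psi_1,-i\psi_2)^T$, where
\[
\psi_1=C\Big(1-\frac{4S(S-2i\zeta_1)}{1+4|\zeta|^2}\Big),\qquad
\psi_2=S\Big(1-\frac{4C(C-2i\zeta_2)}{1+4|\zeta|^2}\Big).
\]
So the first-order wave $F_1(\zeta)$ of \cite{HXP1,HXP} takes the form
\begin{equation}\label{first}
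u=P(\zeta)=1-\frac{4(1+2i\im\zeta)}{1+4|\zeta|^2},\qquad
q=\frac{2i\psi_1\psi_2^*}{\cos\theta},\qquad \eta=\frac{|\psi_1|^2-|\psi_2|^2}{\cos\theta}.
\end{equation}
Three features can be read from these formulae.

1) The only critical points of $|P|^2$ are the maximum $9$ at $\zeta=0$ and the two zeros $\zeta=\pm\sqrt3/2$.

2) The polarization has two zeros with $\eta=\sec\theta$, at $\zeta_2=0$, $\zeta_1^2=C^2-\frac14$.

3) If $|\theta|>\pi/3$, it has two more zeros with $\eta=-\sec\theta$, at $\zeta_1=0$, $\zeta_2^2=S^2-\frac14$. If $|\theta|<\pi/3$, it has no other zero.

All these critical points and zeros are nondegenerate.

When $g=1$, the number $\im\zeta$ is constant and (\ref{first}) is a travelling wave. So the curve $\delta(d^2+\delta^2)=1$ is the transition to W-shaped solitons.

By a \emph{peak} we mean the Peregrine profile $P(\ell_j)$, where
\begin{equation}\label{ell}
\ell_j=d(x-x_j)+v_j(t-t_j),\qquad \im v_j\ne0 .
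\end{equation}
It has the height and the width in $x$ of the first-order wave, while its velocity and its duration are set by $v_j$. Along the line $\re\ell_j=0$ the value of $P$ goes once around the circle with diameter $[-3,1]$, in a sense given by the sign of $\im v_j$. We call the peak \emph{direct} if this is the sign of $\im c_0$, as it is for the exact first-order wave on the same background. Otherwise we call it \emph{reversed}.

Consider a sequence of $n$-order rogue waves, along which $\omega_0,d,b$ and all the $\alpha_j$ may vary. We say that it \emph{splits into $K$ peaks} if each member has functions $\ell_1,\dots,\ell_K$ of the form (\ref{ell}) such that
\begin{equation}\label{split}
\inf_{\mathbb R^2}\big(|\ell_j|+|\ell_k|\big)\to\infty\quad(j\ne k),\qquad
\sup_{\mathbb R^2}\Big|u-1-\sum_{j=1}^K\big(P(\ell_j)-1\big)\Big|\to0 .
\end{equation}
The first condition says that the peaks move apart on the scale of their own sizes.

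\medskip
3.2 The counting law
\medskip

Assume (\ref{split}), and let $K_+$ and $K_-$ be the numbers of direct and reversed peaks. Choose one point $(x,t)$ for each member of the sequence, and let $W=W_n(s)$ at that point. We claim that
\begin{equation}\label{lim}
W\to W_0\ \text{ if all }|\ell_j|\to\infty,\qquad W\to W_1(\zeta)\ \text{ if }\ell_j\to\zeta\in\mathbb C\text{ for some }j.
\end{equation}
Indeed, a shift of $x$ by $y/d$ adds $y$ to every $\ell_k$ and multiplies $W$ by $e^{y\kappa}$. For any limit point $W_*\in\mathcal X$, the function $\mathsf u(e^{y\kappa}W_*)$ therefore equals $1$ in the first case and $P(\zeta+y)$ in the second. Theorem 1(c) identifies $W_*$, and compactness gives (\ref{lim}).

Let $D_j$ be the ellipse $|\ell_j|\le1$. For all late members of the sequence these ellipses are disjoint, and
\[
\Theta\ne0\ \text{ outside }\bigcup_jD_j,\qquad\quad \Theta'\ne0\ \text{ and }\ |\Theta/\Theta'-\ell_j|<\tfrac12\ \text{ on }D_j .
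\]
For otherwise there would be a sequence of offending points, and a subsequence would contradict (\ref{pl}) and (\ref{lim}). Thus the winding number of $\Theta$ along $\partial D_j$ is that of $\ell_j$, namely $\sgn\im v_j$. By eq.~(\ref{top}), its winding number along a large circle is $N\sgn\im c_0$. Hence $K_+-K_-=N$.

It also follows that each $D_j$ contains a zero of $\Theta$, so upper bounds come from the theory of harmonic polynomials. As in Wilmshurst's argument \cite{Wil}, $\Theta$ and $\Theta^*$ have no common factor, because their leading forms have none. B\'ezout's theorem gives $K\le N^2$. For $n=2$ we have $\Theta=s_0^3-3s_1$, where $s_1$ is an affine function of $\im s_0$. This function is not constant, since $c_1\ne0$. So $\Theta=0$ has the form $s_0^*=f(s_0)$ with $f$ cubic. Khavinson and \'Swi\c{a}tek proved that $z^*=f(z)$ has at most $3k-2$ solutions when $f$ is a polynomial of degree $k>1$ \cite{KS}. Hence $K\le7$.

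Finally, suppose that $g$ stays away from $1$ along a subsequence. By (\ref{cj}), the ratios $c_k/\im c_0$ with $1\le k<n$ are then bounded. Starting from $(x_j,t_j)$, make the displacement
\[
\Delta t=1/\max\big(|\im c_0|,\,|v_j-\re c_0|\big),\qquad \Delta x=-\Delta t\,\re c_0/d .
\]
The increments $i\Delta t\im c_0$ of $s_0$, $c_k\Delta t$ of $s_k$, and $(v_j-\re c_0)\Delta t$ of $\ell_j$ are bounded. Along a further subsequence they tend to limits $\hat s_0$, $\hat s_k$ and $\zeta$, with $\max(|\hat s_0|,|\zeta|)=1$. Applying (\ref{lim}) at both points gives
\[
W_1(\zeta)=\exp\Big(\sum_k\hat s_k\kappa^{2k+1}\Big)W_1(0)=W_1(\hat s_0).
\]
So $\zeta=\hat s_0=\pm i$, and the $j$-th peak is eventually direct. Repeating this for each $j$ gives $K_-=0$ along a subsequence, and so $K=N$. We have proved the following.

\medskip
\noindent{\bf Theorem 2.} {\it Let a sequence of $n$-order rogue waves of the NLS-MB equations split into $K$ peaks. Then, for all its late members,
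\[
K_+-K_-=\frac{n(n+1)}2 .
\]
Moreover $K\le N^2$, and $K\le7$ if $n=2$. If $K\ne N$, then $\delta(d^2+\delta^2)\to1$.}

\medskip
3.3 Higher order rogue waves with extra peaks
\medskip

Theorem 2 shows where to look. At $g=1$ and with all $\alpha_j=0$, the roots of $\Theta$ in the complex $x$-plane spread like $t^{1/3}$ for large $t$, as the positions of higher-order lumps do \cite{YY5}. For $g\ne1$ they also drift in the imaginary direction, by an amount proportional to $(1-g)t$. We balance these two motions, so that a root can cross the real axis three times.

Fix $\omega_0$, an angle $0<\theta<\pi/2$, a sign $\chi=\pm1$ and a number $h>0$. For large $\Lambda$ choose
\begin{equation}\label{par}
g=1-\frac{3\chi\sin\theta}{4\Lambda^2},\qquad d=\frac{\sin\theta}{(g\cos\theta)^{1/3}},\qquad b=2\omega_0-2d\cot\theta,\qquad
\alpha_0=-i\chi h\Lambda,\quad \alpha_j=0\ \ (j\ge1).
\end{equation}
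These values are consistent with (\ref{thg}). Introduce real variables $X,Y$ by
\[
\Lambda X=dx+t\re c_0,\qquad \Lambda^3Y=\tfrac34d^2t\sin\theta .
\]
By (\ref{cj}) and (\ref{Phi}),
\begin{equation}\label{scal}
\frac{s_0}\Lambda=X+i\chi(Y-h),\qquad \frac{s_1}{\Lambda^3}=\Big(-\frac43e^{-i\theta}+O(\Lambda^{-2})\Big)Y,\qquad
\frac{s_j}{\Lambda^{2j+1}}=O(\Lambda^{-2})\,Y\quad(j\ge2).
\end{equation}
Put $G_\Lambda(X,Y)=\Lambda^{-N}\Theta$, and write $Y=\tau^3$ with $\tau$ real. By eq.~(\ref{YV}), the coefficients of $G_\Lambda$ differ by $O(\Lambda^{-2})$ from those of the polynomial
\begin{equation}\label{G}
G(X,Y)=\prod_{m=1}^N\Big(X+i\chi(\tau^3-h)-z_me^{-i\theta/3}\tau\Big).
\end{equation}
The $m$-th factor vanishes exactly when
\begin{equation}\label{cubic}
\tau^3-\beta_m\tau=h,\qquad X=\tau\re\big(z_me^{-i\theta/3}\big),\qquad\text{where }\ \beta_m=\chi\im\big(z_me^{-i\theta/3}\big).
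\end{equation}
Here $\tau\ne0$, and the $z_m$ are distinct, so two factors never vanish together. The cubic has three simple real roots if $4\beta_m^3>27h^2$, and one if $4\beta_m^3<27h^2$. At such a zero $G_X\ne0$ and
\begin{equation}\label{jac}
\chi\im\frac{G_Y}{G_X}=\frac{3\tau^2-\beta_m}{3\tau^2}\ne0 .
\end{equation}
So each zero of the map $G:\mathbb R^2\to\mathbb C$ is nondegenerate. The quantity (\ref{jac}) is negative precisely at the middle root of a cubic with three real roots.

The leading form of $G_\Lambda$ is $(X+i\chi Y)^N$ for every $\Lambda$, so its zeros stay in a bounded set. By the implicit function theorem, for large $\Lambda$ it has one zero $(X_j,Y_j)$ within $O(\Lambda^{-2})$ of each zero of $G$, and no others. Define
\begin{equation}\label{ellj}
\ell_j=\Lambda\big[(X-X_j)+w_j(Y-Y_j)\big],\qquad w_j=\frac{\partial_YG_\Lambda}{\partial_XG_\Lambda}(X_j,Y_j).
\end{equation}
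This has the form (\ref{ell}) with $v_j=\re c_0+\chi w_j\im c_0$. Therefore $\im v_j/\im c_0$ tends to the quantity (\ref{jac}), and the middle roots give the reversed peaks. Appendix III shows that the solution consists of these peaks and nothing else. The result is as follows.

\medskip
\noindent{\bf Theorem 3.} {\it Suppose that $4\beta_m^3\ne27h^2$ for all $m$. Let $M$ be the number of roots of $Q_n$ with $4\beta_m^3>27h^2$, and let $K=N+2M$. As $\Lambda\to\infty$, the three fields of the $n$-order rogue wave with parameters (\ref{par}) satisfy
\begin{equation}\label{main}
\sup_{\mathbb R^2}\Big|F_n-F_0-\sum_{j=1}^K\big(F_1(\ell_j)-F_0\big)\Big|=O(\Lambda^{-1}).
\end{equation}
In each coordinate $\ell_j$, $F_n$ tends to $F_1$ with all derivatives on bounded sets. The wave splits into $K$ peaks, of which $N+M$ are direct and $M$ are reversed.}
\medskip

The peaks have durations of order $\Lambda^2$, like the exact first-order wave on this background, and the whole pattern extends over a range of $t$ of order $\Lambda^3$. By the threefold symmetry of the roots, some $\beta_m$ is positive for every $\theta$ and $\chi$. So for small $h$ extra peaks occur near every point of the transition curve, and on both sides of it.

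To obtain many peaks, take $\chi=1$ and $\theta$ small. Then $\beta_m>0$ for the roots in the open upper half-plane and for the negative roots. By Roffelsen's counts, the numbers of these are $\frac12(N-\lfloor(n+1)/2\rfloor)=\lfloor n^2/4\rfloor$ and $\lfloor(n+1)/3\rfloor$. Apart from finitely many values of $\theta$, the $\beta_m$ are distinct. Then $M$ rises from $0$ in unit steps as $h$ decreases. Since $2\lfloor(n+1)/3\rfloor\ge\lfloor(n+1)/2\rfloor$ for $n\ge2$, we arrive at

\medskip
\noindent{\bf Corollary 1.} {\it For every $\omega_0$, every $n\ge2$ and every integer $M$ with
\[
0\le M\le M_n=\Big\lfloor\frac{n^2}4\Big\rfloor+\Big\lfloor\frac{n+1}3\Big\rfloor,
\]
there are $n$-order rogue waves that split into $N+2M$ peaks. The largest of these numbers satisfies $N+2M_n\ge n(n+1)$.}
\medskip

The peaks can also be counted on a single solution. By (\ref{main}), the zeros of $E$ and $p$, and the points where $|u|\ge1+\varepsilon$, lie in regions where one $\ell_j$ is bounded. There $F_n\to F_1$ with derivatives. So each nondegenerate point listed in section 3.1 persists, and no others arise.

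\medskip
\noindent{\bf Corollary 2.} {\it In Theorem 3, fix $0<\varepsilon<2$ and take $\Lambda$ large enough. Then $|E|$ has exactly $K$ local maxima above $(1+\varepsilon)d$, each of height $3d+O(\Lambda^{-1})$, and $E$ has exactly $2K$ zeros. The dark wave $p$ has exactly $2K$ zeros if $\theta<\pi/3$, and exactly $4K$ if $\theta>\pi/3$. In the latter case $\eta$ reaches its lowest possible value $-\sec\theta$ at exactly $2K$ points.}
\medskip

\noindent{\bf Case 1).} For $n=2$ we have $Q_2=z^3+4$. With $\chi=1$ the positive values of $\beta_m$ are $4^{1/3}\sin\frac\theta3$ and $4^{1/3}\sin\frac{\pi-\theta}3$. Therefore
\[
K=\begin{cases}
7,& 0<27h^2<16\sin^3\frac\theta3,\\[2pt]
5,& 16\sin^3\frac\theta3<27h^2<16\sin^3\frac{\pi-\theta}3,\\[2pt]
3,& 27h^2>16\sin^3\frac{\pi-\theta}3 .
\end{cases}
\]
For example, $\theta=\pi/4$ and $h=1/20$ give five direct and two reversed peaks. By Theorem 2, $K$ is always odd and lies between $3$ and $7$. So \emph{the numbers of peaks into which second-order rogue waves can split are exactly $3$, $5$ and $7$}.

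\medskip
\noindent{\bf Case 2).} For $n=3$ we have $Q_3=z^6+20z^3-80$ and $M_3=3$. Besides the six peaks found in \cite{HXP}, third-order waves can have eight, ten or twelve. The values given by Corollary 1 for the first orders are
\[
\begin{array}{c|ccccccc}
n&2&3&4&5&6&7&8\\ \hline
N&3&6&10&15&21&28&36\\
N+2M_n&7&12&20&31&43&56&74
\end{array}
\]

\medskip
\noindent{\bf Case 3).} Setting $h=0$ in (\ref{par}) gives the fundamental $n$-order wave. At the origin all $H_k$ equal $\sigma_1$, so $|E|=(2n+1)d$, the height known for the NLS equation \cite{height}. This central peak is usually regarded as the fusion of all $N$ first-order waves. But for each $\beta_m>0$, eq.~(\ref{cubic}) still has the two simple roots $\tau=\pm\sqrt{\beta_m}$, and the local part of Appendix III applies at both. For $\chi=1$, small $\theta$ and large $\Lambda$, the central peak is therefore accompanied by $2M_n\ge N$ distant Peregrine peaks. At second order, a peak of height $5d$ comes with four peaks of height close to $3d$.

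\medskip
For the field $E$, the construction uses only $U$ and the scaling (\ref{scal}). It therefore applies also to the Hirota equation
\[
E_t=i\big[\tfrac12E_{xx}+|E|^2E\big]-\mu\big(E_{xxx}+6|E|^2E_x\big),\qquad\mu>0,
\]
which has the same Darboux matrices \cite{GLL,LWWH}. There $c(\nu)=id^2(1-6\mu b)\nu-4\mu d^3\nu^2$ plus a real constant. The choices $1-6\mu b=3\mu d/\Lambda^2$, $\Lambda^3Y=3\mu d^3t$ and $\alpha_0=-ih\Lambda$ give (\ref{scal}) with $\theta=0$ and $\chi=1$. For small $h$ the $n$-order wave splits into $N+2\lfloor n^2/4\rfloor$ peaks. So the triangular rule fails for the Hirota equation as well.

\section{Conclusion}

We have shown that the triangular number $n(n+1)/2$ is a signed count of the peaks of an $n$-order rogue wave of the NLS-MB equations. Away from the curve $\delta(d^2+\delta^2)=1$ all separated peaks have the same orientation, and the usual rule holds. Near that curve, pairs of opposite orientation appear and the number of peaks can be at least doubled. Every peak has the full bright profile in $E$ and the dark profiles in $p$ and $\eta$. The positions follow from one real cubic equation for each root of the Yablonskii-Vorob'ev polynomial.

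At second order the list $3,5,7$ is complete. For $n\ge3$ we have shown only that the largest number of peaks lies between $N+2M_n$ and $N^2$. The construction leaves $\alpha_1,\dots,\alpha_{n-1}$ unused, and the exact maximum remains open. We have not studied the stability of these waves or the effect of atomic relaxation.

\section*{Appendices}

\begin{center}{\bf Appendix I: Proof of Theorem 1(a) and (b)}\end{center}

(a) Let $W\in\mathcal X$, and let $m$ be the least order of vanishing of its elements at $\kappa=0$. Since $\dim W=n$, we have $m\le n$. Take $\kappa^mf\in W$ with $f(0)\ne0$, and let $\xi$ be the odd part of $\log f$. Then $e^\xi/f$ is even, so $\kappa^me^\xi\in W$.

The space $e^{-\xi}W$ lies in $\kappa^m\mathcal R$ and contains $\kappa^m,\kappa^{m+2},\dots$. It is thus the direct sum of the span of these monomials and an invariant subspace of the span of $\kappa^{m+1},\kappa^{m+3},\dots$. On the latter span $\kappa^2$ acts as a single Jordan block, so an invariant subspace is determined by its dimension. Hence $W=W_{n-m}(s)$.

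\medskip
(b) Call $T$ \emph{admissible} if it is a product of $n$ factors $\nu-H$, with each $H$ Hermitian and having eigenvalues $\pm1$. Then
\begin{equation}\label{sym}
\det T=(\nu^2-1)^n,\qquad \sigma_2T(-\nu^*)^*\sigma_2=(-1)^nT(\nu),
\end{equation}
where $*$ is entrywise conjugation. By the Smith normal form at $\nu=1$, the kernel of $T$ on $\mathcal R$ has dimension $n$.

For $W=W_k(s)$ put
\begin{equation}\label{TW}
T_W=\sigma_3^{\,n-k}\,T_k\,L^{n-k}.
\end{equation}
The identity $\sigma_3TL=(\sigma_3T\sigma_3)(\nu+\sigma_1)$ shows that $T_W$ is admissible. Since $L$ acts as $\kappa$ and $T_k\Phi=O((\nu-1)^k)$, the matrix $T_W$ annihilates $W$. So its kernel is exactly $W$.

The step $T\mapsto\sigma_3TL$ raises the degree by one and replaces $A_{12}$ by $1-A_{12}$. It also conjugates $TLT^{-1}$ by $\sigma_3$. Thus it leaves the normalized fields (\ref{fields}) unchanged, and $T_W$ gives the fields $F_k(s)$.

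It remains to show that $T_W$ is determined by $W$ and depends smoothly on it. For $w\in W$, regarded as a vector series at $\nu=1$, let $\tilde w(\nu)=\sigma_2w(-\nu^*)^*$. By (\ref{sym}), the $\tilde w$ form the kernel of $T_W$ modulo $(\nu+1)^n$. Each row $r$ of $T_W$ satisfies
\begin{equation}\label{sys}
\operatorname*{Res}_{\nu=1}\frac{r(\nu)w(\nu)}{(\nu-1)^n}=0,\qquad
\operatorname*{Res}_{\nu=-1}\frac{r(\nu)\tilde w(\nu)}{(\nu+1)^n}=0,
\end{equation}
as $w$ runs through a basis of $W$. These are $2n$ linear equations for the $2n$ non-leading coefficients of $r$.

This system is nonsingular. To see this, let $r$ have degree less than $n$ and satisfy (\ref{sys}). Because $W$ is invariant under $\nu$, we have $rw=O((\nu-1)^n)$ and $r\tilde w=O((\nu+1)^n)$ for all $w\in W$. The columns of $\adj T_W$ lie in both kernels, so $r\adj T_W$ is divisible by $(\nu^2-1)^n$. Its degree is less than $2n$, so $r=0$.

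The system (\ref{sys}) makes sense for every $n$-dimensional subspace, and its solutions do not depend on the basis. It stays nonsingular near $\mathcal X$. Cramer's rule therefore extends $W\mapsto T_W$ smoothly to a neighbourhood of $\mathcal X$, and eq.~(\ref{fields}) defines $\mathcal F$. The seed enters only through the point $\nu=i\cot\theta$, which does not occur in $u$.

\begin{center}{\bf Appendix II: Proof of Theorem 1(c)}\end{center}

Let $T(y)$ and $\widehat T(y)$ be the matrices (\ref{TW}) of $e^{y\kappa}W$ and $e^{y\kappa}W'$. Multiplication by $e^{y\kappa}$ adds $y$ to $s_0$. The Darboux property of $T_k$ and eq.~(\ref{TW}) give
\[
T_y=\begin{pmatrix}\nu&a\\-a^*&-\nu\end{pmatrix}T-TL,\qquad a(y)=(-1)^n\mathsf u(e^{y\kappa}W).
\]
By hypothesis $\widehat T$ satisfies the same equation, so $Z=\widehat T^{-1}T$ obeys $Z_y=[L,Z]$. For real $\nu>1$ the eigenvalues $\pm\kappa$ of $L$ are real and nonzero, while $\|Z\|\le(\nu+1)^n/(\nu-1)^n$ for all real $y$. Hence $Z$ commutes with $L$ for these $\nu$, and by rationality for all $\nu$.

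It follows that $Z=f_0I+f_1L$, where $f_0=\frac12\operatorname{tr}Z$ and $f_1=Z_{12}$ are rational in $\nu$ with poles at most at $\pm1$. We have
\[
(f_0+\kappa f_1)(f_0-\kappa f_1)=\det Z=1,\qquad \kappa^2=\nu^2-1 .
\]
Near either of the points $\nu=\pm1$, the two factors are meromorphic in $\kappa$ and are exchanged by $\kappa\mapsto-\kappa$. They have the same order at $\kappa=0$, and this order must be zero. So $f_0$ and the odd function $\kappa f_1$ are regular, and therefore $f_1$ is regular too. Thus $Z$ is entire and tends to $I$ at infinity. Hence $T=\widehat T$, and their kernels $W$ and $W'$ at $y=0$ agree.

\begin{center}{\bf Appendix III: The uniform estimate in Theorem 3}\end{center}

The dominance of the two minors of highest weight is the mechanism used for fixed backgrounds in \cite{YY1,YY3}. Divide the Pl\"ucker coordinates (\ref{pl}) by $\Lambda^{N-1}$. By (\ref{scal}) and homogeneity,
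\begin{equation}\label{vec}
W_n(s)=\big[\Lambda G_\Lambda:\partial_XG_\Lambda:\Lambda^{-1}R_\Lambda\big].
\end{equation}
Here $R_\Lambda$ is a vector of polynomials in $X,Y$ of degree at most $N-2$, with coefficients bounded in $\Lambda$. By Theorem 1(b) and compactness, $\mathcal F$ is Lipschitz on $\mathcal X$ for the distance of projective space.

Since $w_j$ has a non-real limit, $|\ell_j|/\Lambda$ is comparable to the distance from $(X,Y)$ to $(X_j,Y_j)$. In particular $|\ell_j|+|\ell_k|\ge\text{const}\cdot\Lambda$ everywhere for $j\ne k$, which is the first condition in (\ref{split}). Surround the points $(X_j,Y_j)$ by disjoint discs of a small fixed radius, on which $|\partial_XG_\Lambda|$ is bounded below.

\emph{Local part.} In the $j$-th disc, Taylor's formula gives
\[
\zeta:=\frac{\Lambda G_\Lambda}{\partial_XG_\Lambda}=\ell_j+O\big(|\ell_j|^2/\Lambda\big),
\]
and $|\zeta|\ge|\ell_j|/2$ if the radius is small enough. By (\ref{vec}), $W_n(s)=[\zeta:1:O(\Lambda^{-1})]$. The chordal distance between $[\zeta:1]$ and $[\ell_j:1]$ is
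\[
\frac{|\zeta-\ell_j|}{\sqrt{(1+|\zeta|^2)(1+|\ell_j|^2)}}=O(\Lambda^{-1}).
\]
So $W_n(s)$ is within $O(\Lambda^{-1})$ of $W_1(\ell_j)$, and $F_n=F_1(\ell_j)+O(\Lambda^{-1})$ throughout the disc.

For the derivatives, divide the entries of (\ref{vec}) by the constant $\partial_XG_\Lambda(X_j,Y_j)$. They become polynomials in $\ell_j$ and $\ell_j^*$ which converge coefficient by coefficient to $(\ell_j,1,0)$. Since $\mathcal F$ is smooth, $F_n\to F_1$ with all derivatives on bounded sets of the $\ell_j$-plane. This part uses only the nondegeneracy of the one zero of $G$ under consideration.

\emph{Global part.} Outside the discs we have $|G_\Lambda|\ge\text{const}\cdot(1+|X|+|Y|)^N$. For large $|X|+|Y|$ this follows from the leading form, and on bounded sets from $G_\Lambda\to G$. By (\ref{vec}), $W_n(s)$ is then within $O(\Lambda^{-1})$ of $W_0$, so $F_n=F_0+O(\Lambda^{-1})$.

Lastly, $F_1(\ell_k)-F_0=O(1/|\ell_k|)=O(\Lambda^{-1})$ outside the $k$-th disc. Together these estimates give (\ref{main}), whose first component is the second condition in (\ref{split}).

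\end{document}
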